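\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\Db}{D^b}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bt}{\boxtimes}
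\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
\title[A faithful action of the infinite braid group]
{A faithful linear-categorical action of the infinite braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite-dimensional algebra of finite global dimension
whose derived category carries a faithful action of the braid group on
infinitely many strands, extended by the translation of the strands.
Consequently, a faithful linear-categorical action implies neither
residual finiteness nor the Tits alternative for arbitrary subgroups.
These are the two properties singled out in a question of Lipshitz,
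Ozsv\'ath and Thurston.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical theorems constrain groups of complex matrices. By
Mal'cev, a finitely generated one is residually finite~\cite{Mal}. By
Tits, every one of them, finitely generated or not, is virtually
solvable or contains a non-abelian free group~\cite{Tits}. Mapping
class groups satisfy both conclusions, although they are not known to
be linear in general. Lipshitz, Ozsv\'ath and Thurston showed that the
mapping class group of a surface with boundary is linear in a
categorified sense: it acts faithfully on the derived category of a
finite-dimensional algebra of finite global dimension~\cite{LOT}. The
first question they raise is whether such an action has
group-theoretic consequences, and the candidates they name are the two
properties above~\cite[Section~6]{LOT}. In this paper we show that
neither theorem has a categorical analogue.

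To be precise, let $A$ be a finite-dimensional algebra and $\Db(A)$ the
bounded derived category of finite-dimensional $A$-modules. The
\emph{derived Picard group} $\DPic(A)$ consists of the invertible
complexes of $A$-bimodules, up to quasi-isomorphism. By an
\emph{action} of a group on $\Db(A)$ we mean a homomorphism to
$\DPic(A)$. It is \emph{faithful} if no non-trivial element acts by a
functor isomorphic to the identity.

Let $B_\infty$ be the group of finitely supported braids on strands
indexed by $\ZZ$, with standard generators $\sigma_n$, and put
\[
G=B_\infty\rtimes\langle\tau\rangle,\qquad
\tau\sigma_n\tau^{-1}=\sigma_{n+1}.
\]
This group is generated by $\sigma_0$ and $\tau$.

\begin{theorem}\label{thm:main}
There is a finite-dimensional $\CC$-algebra $A$, a quotient of the path
algebra of a quiver without oriented cycles, such that $G$ acts
faithfully on $\Db(A)$. The action is faithful already on isomorphism
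classes of objects. Moreover, $\Db(A)\simeq\Db(Y)$ for a smooth
projective variety $Y$, which is a tower of projective bundles.
\end{theorem}

Elementary properties of $G$ (Proposition~\ref{prop:group}) then give
the following.

\begin{corollary}\label{cor:main}
For this algebra $A$:
\begin{enumerate}
\item Every braid group $B_n$ acts faithfully on $\Db(A)$.
\item A non-abelian two-generator group, all of whose finite quotients
and finite-dimensional linear representations have abelian image, acts
faithfully on $\Db(A)$.
\item A group which is not virtually solvable and has no non-abelian
free subgroup acts faithfully on $\Db(A)$.
\end{enumerate}
\end{corollary}

The same statements hold for the autoequivalence group of $\Db(Y)$. By
contrast, finitely generated groups of automorphisms of a variety are
residually finite~\cite{BL}.

The algebras of~\cite{LOT} are defined over $\FF_2$. Residual
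finiteness fails over that field too, for a different reason.

\begin{theorem}\label{thm:fields}
Let $k$ be a field of characteristic different from $3$. There are a
finite-dimensional $k$-algebra $\Lambda$ of finite global dimension and
a finitely generated group, not residually finite, which acts
faithfully on $\Db(\Lambda)$.
\end{theorem}

These results have three limitations. They do not decide whether
mapping class groups are linear; they show that linearity cannot be
deduced from the mere existence of a faithful categorical action. The
group in Corollary~\ref{cor:main}(3) lies in the finitely generated
group $G$, but is not itself finitely generated. Finally, our derived
categories are $\ZZ$-graded, whereas \cite{LOT} suppresses gradings.

Derived Picard groups are locally algebraic~\cite{Yek}. They have been
studied in detail for hereditary algebras~\cite{MY}, and for gentle
algebras~\cite{Opp} and Fukaya categories of closed
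surfaces~\cite{AS,WZ}, where they are described using mapping class
groups. The closest precedents for Theorem~\ref{thm:main} are the
faithful actions of $B_n$ due to Khovanov--Seidel~\cite{KS} and
Seidel--Thomas~\cite{ST}. Those actions come from chains of spherical
objects. The Euler form of such a chain has rank growing with its
length, so the category must grow with~$n$.

We replace each object of the chain by a copy of a \emph{phantom}, a
non-zero admissible subcategory with trivial Grothendieck group. The
first phantoms were found in~\cite{BGKS,GO}, and we use
Krah's~\cite{Kra}. The main step is to fit an infinite chain of
phantoms, together with its translation symmetry, into a category
generated by finitely many exceptional objects. For this we need a
bimodule which behaves like a step function on $\ZZ$. We find it first
as a formal direct summand in a Verdier quotient. After tensoring with
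the phantom, a theorem of Thomason~\cite{Tho} turns the formal summand
into an actual bimodule. The idea of using Thomason's theorem to remove
finiteness obstructions for dg categories, and for phantoms in
particular, is due to Efimov~\cite{Efi}. We then use Orlov's
realization theorem~\cite{Orl16} and twists along spherical
functors~\cite{Add,AL} to build the action, and reduce its faithfulness
to~\cite{KS}.

Section~\ref{sec:group} records the properties of $G$.
Section~\ref{sec:categories} gives a gluing construction, and
Section~\ref{sec:bimodules} constructs the bimodule to which it is
applied. We define the action in Section~\ref{sec:action} and prove it
faithful in Section~\ref{sec:faithful}. Section~\ref{sec:fields}, which
is independent of the others, proves Theorem~\ref{thm:fields}. Some
questions are collected in Section~\ref{sec:questions}.

\section{The group}\label{sec:group}

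The defining relations of $B_\infty$ are
\[
\sigma_n\sigma_{n+1}\sigma_n=\sigma_{n+1}\sigma_n\sigma_{n+1},\qquad
\sigma_n\sigma_m=\sigma_m\sigma_n\quad(|n-m|\ge2).
\]

\begin{proposition}\label{prop:group}
Every homomorphism from $G$ to a finite group, or to $\GL_n$ of a
field, has abelian image. Further, $G$ has a subgroup which is not
virtually solvable and contains no non-abelian free group.
\end{proposition}
\begin{proof}
In a finite quotient $\tau$ has some order $N\ge1$, so
$\sigma_1=\sigma_{N+1}$ commutes with $\sigma_0$. The braid relation
then gives $\sigma_0=\sigma_1$, so $\sigma_0$ commutes with $\tau$. The
linear case follows by Mal'cev's theorem.

Let $\gamma_n\in B_{2^{n+1}}$ be the braid which passes the first $2^n$
strands, as a block, over the last $2^n$. Conjugation by $\gamma_n$
exchanges the two factors of $B_{2^n}\times B_{2^n}$, and $\gamma_n^2$
commutes with both. Put $W_0=1$ and
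$W_{n+1}=\langle W_n,\gamma_n\rangle$. Then
$W_n\times W_n\times\langle\gamma_n^2\rangle$ has index $2$ in
$W_{n+1}$. By induction every $W_n$ is solvable and virtually abelian,
so $W=\bigcup W_n$ contains no non-abelian free group.

The image of $W_n$ in the symmetric group is the $n$-fold iterated
wreath product of $\ZZ/2$, which has derived length $n$. Thus $W$ is
not solvable. Its finite quotients are solvable, so it is not virtually
solvable either.
\end{proof}

\section{The categories}\label{sec:categories}

Until Section~\ref{sec:fields} the ground field is $\CC$. We write
$\Fib(f)=\Cone(f)[-1]$, and $F^R$ and $F^L$ for the right and left
adjoints of a functor $F$.

\subsection{Gluing}
A bimodule $M$ over a small dg category $\cA$ consists of complexes
$M(a,a')$, contravariant in $a$ and covariant in $a'$. The diagonal
bimodule is $\Delta_\cA(a,a')=\Hom(a,a')$. A bimodule is \emph{proper}
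if each of its complexes has finite-dimensional total cohomology. Call
$\cA$ \emph{finite} if $\Delta_\cA$ is proper and $\Perf\cA$ has a full
exceptional collection. A tensor product of finite categories is
finite.

The \emph{gluing} of two copies of $\cA$ along $M$ has objects
$a^{(1)}$ and $a^{(2)}$ for $a\in\cA$, with
\[
\Hom(a^{(i)},b^{(i)})=\Hom(a,b),\quad
\Hom(a^{(1)},b^{(2)})=M(a,b),\quad
\Hom(a^{(2)},b^{(1)})=0.
\]
Its perfect category has a semiorthogonal decomposition into two copies
of $\Perf\cA$. So the gluing is finite if $\cA$ is finite and $M$ is
proper.

A degree zero cycle $\phi\in M(a,a)$ gives a twisted complex
$\Fib(\phi\colon a^{(1)}\to a^{(2)})$. If $\phi'\in M(a',a')$ is
another such cycle, then
\begin{equation}\label{eq:glue}
\Hom(\Fib\phi,\Fib\phi')=
\Fib\bigl(\Hom(a,a')^{\oplus2}\to M(a,a')\bigr),\qquad
(f_1,f_2)\mapsto\phi'f_1-f_2\phi.
\end{equation}

A \emph{$\ZZ$-category} is a dg category with a strict automorphism
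$t$. On a tensor product of $\ZZ$-categories, $t$ acts diagonally. A
bimodule is \emph{equivariant} if it is equipped with isomorphisms of
complexes $M(a,a')\to M(ta,ta')$ compatible with both actions.

\subsection{The projective line}
Let $\cL$ be the \v Cech model for the line bundles $\cO(n\cdot\infty)$
on $\PP^1$. Its objects are the integers, and $\Hom(n,m)=C(m-n)$, where
\[
C(d)=\bigl(\CC[x]\oplus x^d\CC[x^{-1}]\longrightarrow\CC[x^{\pm1}]\bigr)
\]
lies in degrees $0$ and $1$. The differential takes the difference of
the two entries, and composition is
\[
(f_0,f_1;h)(f_0',f_1';h')=(f_0f_0',\,f_1f_1';\,f_0h'+hf_1').
\]
Since $\Perf\cL\simeq\Db(\PP^1)$, this is a finite $\ZZ$-category, with
$t(n)=n+1$.

Let $\rho$ be the automorphism of $\cL$ which fixes the objects and
substitutes $2x$ for $x$. Let $\ev\colon\cL\to\CC$ be the dg functor
$(f_0,f_1;h)\mapsto f_0(0)$. Then $\rho t=t\rho$ and
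$\ev\circ\rho=\ev\circ t=\ev$. Write $\Delta_\rho$ for the bimodule
with the same complexes as $\Delta_\cL$ and with actions
$g\cdot m\cdot f=gm\rho(f)$. The map $\ev$ sends both $\Delta_\cL$ and
$\Delta_\rho$ to the constant bimodule $\CC$, on which $\cL$ acts
through $\ev$.

\subsection{The category $\Cut(\cB,\pi)$}
Let $\cB$ be a finite $\ZZ$-category, $N$ a proper equivariant
bimodule, and $\pi\colon\Delta_\cB\to N$ a closed equivariant map of
degree zero. Define a bimodule over $\cB\otimes\cL$ by
\[
M=\Fib\bigl(\Delta_\cB\otimes(\Delta_\cL\oplus\Delta_\rho)\to
N\otimes\CC\bigr),\qquad
(m_1,m_2)\mapsto(\pi\otimes\ev)(m_1-m_2).
\]
For each object $(b,n)$, the element $\phi=(\id,\id;0)$ is a degree
zero cycle in $M((b,n),(b,n))$. Denote the twisted complex $\Fib\phi$
by $[b,n]$.

\begin{definition}
The category $\Cut(\cB,\pi)$ is the gluing of two copies of
$\cB\otimes\cL$ along $M$, with the objects $[b,n]$ adjoined.
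\end{definition}

This is a finite $\ZZ$-category, and $t[b,n]=[tb,n+1]$. There is an
equivariant dg functor $\epsilon$ from $\Cut(\cB,\pi)$ to $\cB$ with a
zero object adjoined. It is $\id\otimes\ev$ on the first copy and zero
on the second, so $\epsilon[b,n]=b$.

\begin{lemma}\label{lem:cut}
There are quasi-isomorphisms
\[
\Hom([b,n],[b',m])\simeq
\begin{cases}
\Hom(b,b')\oplus\Fib(\pi)(b,b')[-1]&m\ge n,\\
N(b,b')[-2]&m<n.
\end{cases}
\]
In the first case, $\epsilon$ is the projection to $\Hom(b,b')$.
\end{lemma}
\begin{proof}
Put $E=\Hom(b,b')\otimes C(m-n)$. By~\eqref{eq:glue}, we must compute
the total complex of $E^{\oplus2}\to E^{\oplus2}\to N(b,b')$, where the
first map is $(f_1,f_2)\mapsto(f_1-f_2,\rho f_1-f_2)$. Cancelling $f_2$
leaves
\[
E\xrightarrow{\ 1-\rho\ }E\xrightarrow{\ \pi\otimes\ev\ }N(b,b').
\]
Split $C(m-n)$ according to the exponent of $x$. On the summands with
non-zero exponent, $1-\rho$ is invertible and $\ev$ vanishes, so these
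contribute nothing. On the summand with exponent zero, $1-\rho$
vanishes. This summand of $C(m-n)$ is acyclic if $m<n$, and is mapped
quasi-isomorphically to $\CC$ by $\ev$ if $m\ge n$.
\end{proof}

We will apply the lemma twice. Here is the first application.

\begin{example}\label{ex:U}
Take $\cB=\CC$, with one object $*$, and let $\cU=\Cut(\CC,\id)$ and
$u_n=[*,n]$. Forgetting the $N$-component of $M$ gives an equivariant
dg functor $\cU\to\Cut(\CC,0)$, where $0$ denotes the map to the zero
bimodule. The functor $\epsilon$ factors through it. Pulling back the
diagonal bimodules gives maps of proper equivariant $\cU$-bimodules
\[
D\xrightarrow{\ \alpha\ }J\xrightarrow{\ \beta\ }I,\qquad
D=\Delta_\cU,\quad I(a,a')=\Hom_\CC(\epsilon a,\epsilon a').
\]
Put $r=\beta\alpha$. By Lemma~\ref{lem:cut}:
\begin{itemize}
\item if $d\ge0$, then $r\colon D(u_0,u_d)\to I(u_0,u_d)=\CC$ is a
quasi-isomorphism;
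\item if $d<0$, then $J(u_0,u_d)$ is acyclic.
\end{itemize}
\end{example}

The objects $u_n$ almost form a copy of the ordered set $\ZZ$. The
defect is that $\Hom(u_n,u_m)$ is $\CC[-2]$, rather than zero, for
$m<n$. Lemma~\ref{lem:cut} shows what would remove it: a bimodule $N$
which agrees with the diagonal for $m\ge n$ and vanishes for $m<n$.

\section{The bimodules}\label{sec:bimodules}

\subsection{An idempotent}
For an equivariant bimodule $M$ over $\cU^{\otimes\ell}$, put
\[
M_d=M\bigl((u_0,\dots,u_0),(u_d,\dots,u_d)\bigr).
\]
Call $M$ \emph{positive} if $M_d$ is acyclic for all $d<0$,
\emph{negative} if $M_d$ is acyclic for all $d\ge0$, and \emph{null} if
it is both. Let $\cE_\ell$ be the Verdier quotient of the homotopy
category of proper equivariant bimodules by the null ones. (We bound
cardinalities, so that $\cE_\ell$ is essentially small.) The functors
$M\mapsto M_d$ descend to $\cE_\ell$ and extend to its idempotent
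completion.

The external tensor product satisfies $(M\bt M')_d=M_d\otimes M'_d$.
It therefore descends to a bifunctor
$\cE_\ell\times\cE_{\ell'}\to\cE_{\ell+\ell'}$, exact in each variable.
The product of a positive object and a negative object, in either
order, is zero.

\begin{lemma}\label{lem:idempotent}
There are an object $V_+$ of the idempotent completion of $\cE_4$ and a
morphism $D^{\bt4}\to V_+$ such that $(V_+)_d=0$ for $d<0$, and
$(D^{\bt4})_d\to(V_+)_d$ is an isomorphism for $d\ge0$.
\end{lemma}
\begin{proof}
By Example~\ref{ex:U}, $J$ is positive and $\Fib(r)$ is negative. Hence
$1_J\bt r$ and $r\bt1_J$ are invertible in $\cE_2$. Define
\begin{align*}
e&=(\beta\bt1_D)(1_J\bt r)^{-1}(\alpha\bt1_I)\colon D\bt I\to I\bt D,\\
e'&=(1_D\bt\beta)(r\bt1_J)^{-1}(1_I\bt\alpha)\colon I\bt D\to D\bt I.
\end{align*}
By bifunctoriality,
\[
(1_I\bt r)e=r\bt1_I,\qquad(r\bt1_I)e'=1_I\bt r.
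\]
Let $V=I\bt D$ and $\theta=ee'\colon V\to V$. Then $\theta$ factors
through the positive object $J\bt D$. Also $(1_I\bt r)(1-\theta)=0$, so
$1-\theta$ factors through the negative object $I\bt\Fib(r)$. It
follows that
\[
\theta\bt(1-\theta)=0=(1-\theta)\bt\theta
\]
in $\cE_4$. Thus $\theta\bt1$, $1\bt\theta$ and $\theta\bt\theta$ are
the same endomorphism $p$ of $V\bt V$, and
$p^2=(\theta\bt1)(1\bt\theta)=p$. The two factorizations also show that
$p_d=0$ for $d<0$ and $p_d=1$ for $d\ge0$.

Let $V_+$ be the image of $p$. The required morphism is
$r\bt1_D\bt r\bt1_D$ followed by the projection $V\bt V\to V_+$.
\end{proof}

The object $V_+$ is not an actual bimodule. For a proper bimodule over
a finite category, the matrix of Euler characteristics has finite rank,
and the matrix of a step function does not. The phantom removes this
obstruction.

\subsection{Phantom coefficients}
Let $Z$ be the blow-up of $\PP^2$ at ten general points. Krah proved
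that $\Db(Z)$ has a non-zero admissible subcategory $\cP$ with
$K_0(\cP)=0$~\cite{Kra}. Let $\cQ$ be a dg model of $\Db(Z)$, with $t$
acting trivially, and regard $\cP$ as a full dg subcategory. Since $Z$
is a blow-up of $\PP^2$, the category $\cQ$ is finite.

Let $j\colon\cP\to\cQ$ be the inclusion, and let $\Pi$ be the proper
$\cQ$-bimodule $\Pi(F,F')=\Hom(F,jj^LF')$. The unit
$\Delta_\cQ\to\Pi$ is a quasi-isomorphism on pairs of objects of $\cP$.
Because $\cQ$ has a full exceptional collection, the class of a proper
bimodule in the Grothendieck group is determined by the Euler
characteristics of its values. These vanish for $\Pi$, so $[\Pi]=0$.

Put $\cB=\cU^{\otimes4}\otimes\cQ$. For $P\in\cP$, write
$b_n(P)=(u_n,u_n,u_n,u_n,P)$.

\begin{proposition}\label{prop:step}
There are a proper equivariant $\cB$-bimodule $N$ and a closed
equivariant map $\pi\colon\Delta_\cB\to N$ of degree zero such that,
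for all $P,P'\in\cP$:
\begin{enumerate}
\item if $m\ge n$, then $\pi$ is a quasi-isomorphism on the pair
$(b_n(P),b_m(P'))$;
\item if $m<n$, then $N(b_n(P),b_m(P'))$ is acyclic.
\end{enumerate}
\end{proposition}
\begin{proof}
For an equivariant $\cB$-bimodule $M$, define $M_d$ as before; it is
now a $\cQ$-bimodule. Let $\cE$ be the corresponding quotient by null
bimodules, and $\cE^\natural$ its idempotent completion, which is
triangulated~\cite{BS}.

The functor $K\mapsto V_+\bt K$, from the derived category of proper
$\cQ$-bimodules to $\cE^\natural$, is exact, since it is a summand of
$K\mapsto V\bt V\bt K$. So $V_+\bt\Pi$ has class zero in
$K_0(\cE^\natural)$. Thomason's theorem~\cite[Theorem~2.1]{Tho} says
that an object of $\cE^\natural$ is isomorphic to an object of $\cE$ if
and only if its class lies in the image of $K_0(\cE)$. Hence
$V_+\bt\Pi\cong N'$ for a proper equivariant bimodule $N'$.

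Lemma~\ref{lem:idempotent} and the unit give a morphism in $\cE$,
\[
\Delta_\cB=D^{\bt4}\bt\Delta_\cQ\longrightarrow V_+\bt\Pi\cong N'.
\]
Represent it by a fraction
$\Delta_\cB\xrightarrow{\pi}N\leftarrow N'$ of closed equivariant maps,
the second having null cone. Then $N_d$ is acyclic for $d<0$. For
$d\ge0$, the map $\pi_d$ is isomorphic to $\Delta_\cQ\to\Pi$.
Equivariance gives the two assertions.
\end{proof}

\subsection{An infinite chain}
From now on, functors between derived categories, and their
isomorphisms, are understood to be induced by dg bimodules.

Let $H$ be the linear category with objects $e_n$, $n\in\ZZ$, generated
by arrows $e_{n+1}\to e_n$, with every composite of two arrows equal to
zero.

\begin{proposition}\label{prop:chain}
There are a finite $\ZZ$-category $\cC$ and a fully faithful functor
\[
\kappa\colon\Perf(\cP\otimes H)\to\Perf\cC
\]
such that the functors $\kappa_n(P)=\kappa(P\bt e_n)$ satisfy
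$t\kappa_n\cong\kappa_{n+1}[1]$.
\end{proposition}
\begin{proof}
Let $\cC=\Cut(\cB,\pi)$, with $\pi$ as in Proposition~\ref{prop:step}.
Consider the full subcategory on the objects $[b_n(P),n]$. By
Lemma~\ref{lem:cut}, the complex
\[
\Hom\bigl([b_n(P),n],[b_m(P'),m]\bigr)
\]
is acyclic for $m<n$. For $m\ge n$, the functor
$(\epsilon^{\otimes4}\otimes\id)\circ\epsilon$ maps it
quasi-isomorphically to $\Hom(P,P')$.

Replace the complexes with $m<n$ by zero. This gives a quasi-equivalent
subcategory, and the functor above maps it quasi-equivalently to
$\cP\otimes O$, where $O$ is the linearization of the ordered set
$\ZZ$. That is, $O$ has objects $y_n$, and $\Hom(y_n,y_m)$ is $\CC$ for
$n\le m$ and zero otherwise. Both quasi-equivalences commute with $t$,
if $ty_n=y_{n+1}$.

Finally, put $e_n=\Cone(y_{n-1}\to y_n)[-n]\in\Perf O$. The space
$\Hom^*(e_m,e_n)$ is $\CC$, in degree zero, for $m=n$ and $m=n+1$, and
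vanishes otherwise. So these objects span a copy of $H$, and
$te_n=e_{n+1}[1]$.
\end{proof}

\section{The action}\label{sec:action}

\subsection{Twists}
Let $X$ be a smooth projective variety, and let
$Y=\PP(\cO_X\oplus\omega_X)$ be the projective completion of its
canonical bundle. Write $h=\dim Y$, and let $i\colon X\to Y$ be the
zero section. Since the normal bundle is $\omega_X$, there is a
triangle
\begin{equation}\label{eq:unit}
\id\longrightarrow i^!i_*\longrightarrow S_X[-h],
\end{equation}
where $S_X$ is the Serre functor.

The functor $i_*$ is spherical, and by~\eqref{eq:unit} its cotwist is a
shift of $S_X$. The restriction of such a functor to an admissible
subcategory is again spherical~\cite{Add}; see~\cite{AL} for
foundations. Thus, for each admissible embedding
$j\colon\cA\to\Db(X)$, the twist
\[
T_j=\Cone\bigl((i_*j)(i_*j)^R\to\id\bigr)
\]
is an autoequivalence of $\Db(Y)$. The formula shows that $T_j$ is
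unchanged when $j$ is precomposed with an equivalence. It also shows
that, for an autoequivalence $\Phi$ of $\Db(Y)$,
\begin{equation}\label{eq:conj}
\Phi\,i_*j\cong i_*j'\quad\Longrightarrow\quad
\Phi T_j\Phi^{-1}\cong T_{j'}.
\end{equation}

\begin{definition}
Two admissible embeddings $j,j'\colon\cA\to\Db(X)$ form an
\emph{adjacent pair} $(j,j')$ if $\Hom^*(j'a,jb)=0$ for all $a,b$, and
there is a morphism $j\to j'$ inducing an isomorphism $\id\to j^Rj'$.
\end{definition}

\begin{lemma}\label{lem:twists}
If the images of $j$ and $j'$ are orthogonal, then $T_j$ and $T_{j'}$
commute. If $(j,j')$ is an adjacent pair, then
\[
T_{j'}T_j\,i_*j'\cong i_*j[1],\qquad
T_{j'}T_jT_{j'}\cong T_jT_{j'}T_j.
\]
\end{lemma}
\begin{proof}
Let $g$ be any functor to $\Db(X)$ with $\Hom^*(ga,jb)=0$ for all
$a,b$. Serre duality gives $j^RS_Xg=0$, so
$j^Ri^!i_*g\cong j^Rg$ by~\eqref{eq:unit}. Therefore
\begin{equation}\label{eq:mutation}
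T_j\,i_*g\cong i_*\Cone(jj^Rg\to g).
\end{equation}
In the orthogonal case this gives $T_j\,i_*j'\cong i_*j'$, and
\eqref{eq:conj} applies.

For an adjacent pair, put $g=\Cone(j\to j')$. Then
$T_j\,i_*j'\cong i_*g$ by~\eqref{eq:mutation}. The map
$\Hom^*(j'a,j'b)\to\Hom^*(ja,j'b)$ is an isomorphism, so
$\Hom^*(ga,j'b)=0$. Also $j'^Rg\cong\id$. Applying~\eqref{eq:mutation}
to $j'$ gives
\[
T_{j'}\,i_*g\cong i_*\Cone(j'\to g)\cong i_*j[1].
\]
This proves the first formula, and the second follows
from~\eqref{eq:conj}.
\end{proof}

\subsection{The translation}
We next embed $\cC$ in the derived category of a variety. The
automorphism $t$ need not extend to that category. We recover it as a
product of twists, which carries a copy of $\cC$ around a square with
monodromy $t$.

\begin{proposition}\label{prop:extend}
Let $\cC$ be a finite $\ZZ$-category. There are a tower of projective
bundles $X$, an admissible embedding $j_1\colon\Perf\cC\to\Db(X)$, and
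an autoequivalence $\Theta$ of $\Db(Y)$ such that
$\Theta\,i_*j_1\cong i_*j_1t$.
\end{proposition}
\begin{proof}
Glue four copies $j_1\cC,\dots,j_4\cC$ of $\cC$ by setting
\begin{gather*}
\Hom(j_1a,j_2b)=\Hom(j_3a,j_2b)=\Hom(j_3a,j_4b)=\Hom(a,b),\\
\Hom(j_1a,j_4b)=\Hom(a,tb),
\end{gather*}
with all other complexes between different copies equal to zero. The
result $\cD$ is finite.

Orlov proved that a proper dg category whose perfect category has a
full exceptional collection embeds fully faithfully in $\Db(X)$, for
some tower of projective bundles $X$~\cite[Theorem~5.8]{Orl16}. Apply
this to $\cD$. Each $j_a$ becomes an admissible embedding, since its
image is generated by an exceptional collection.

The pairs $(j_1,j_2)$, $(j_3,j_2)$, $(j_3,j_4)$ and $(j_1t,j_4)$ are
adjacent. Write $T_a=T_{j_a}$ and put
\[
\Theta=(T_4T_1)(T_4T_3)^{-1}(T_2T_3)(T_2T_1)^{-1}.
\]
By Lemma~\ref{lem:twists}, the four factors, read from the right, act
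by
\[
i_*j_1\longmapsto i_*j_2[-1]\longmapsto i_*j_3\longmapsto
i_*j_4[-1]\longmapsto i_*j_1t.\qedhere
\]
\end{proof}

Apply this to the category $\cC$ of Proposition~\ref{prop:chain}. Each
functor $j_1\kappa_n\colon\cP\to\Db(X)$ is an admissible embedding,
because $\cP$ is smooth and proper.

\begin{corollary}\label{cor:action}
The assignments $\sigma_n\mapsto T_{j_1\kappa_n}$ and
$\tau\mapsto\Theta$ define an action of $G$ on $\Db(Y)$.
\end{corollary}
\begin{proof}
The pair $(j_1\kappa_{n+1},j_1\kappa_n)$ is adjacent, and the images of
$\kappa_n$ and $\kappa_m$ are orthogonal for $|n-m|\ge2$. So
Lemma~\ref{lem:twists} gives the relations of $B_\infty$. The relation
$\tau\sigma_n\tau^{-1}=\sigma_{n+1}$ follows from~\eqref{eq:conj} and
$\Theta\,i_*j_1\kappa_n\cong i_*j_1\kappa_{n+1}[1]$.
\end{proof}

\section{Faithfulness of the action}\label{sec:faithful}

As in~\cite{KS} and~\cite{LOT}, we recover geometric intersection
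numbers from the action. Here they will count indecomposable summands.

Fix $m\ge3$ and regard $B_{m+1}=\langle\sigma_1,\dots,\sigma_m\rangle$
as the mapping class group of a disk with $m+1$ marked points. By an
\emph{arc} we mean an embedded arc joining two marked points and
avoiding the others. Let $c_a$ be the arc whose half twist is
$\sigma_a$. Write $\iota(c,c')$ for the geometric intersection number,
with a common endpoint counted as $1/2$.

Let $H_m\subset H$ be the full subcategory on $e_1,\dots,e_m$. Its
\emph{repetitive category} $\widehat H_m$ has objects
$e_a\langle s\rangle$, for $s\in\ZZ$, and
\[
\Hom(e_a\langle s\rangle,e_b\langle s'\rangle)=
\begin{cases}
H_m(e_a,e_b)&s'=s,\\
H_m(e_b,e_a)^*&s'=s+1,\\
0&\text{otherwise.}
\end{cases}
\]
This is the category of indecomposable graded projective modules over
the zigzag algebra of type $A_m$. In the notation of~\cite{KS}, its
objects are $P_1,\dots,P_m$ and their grading shifts. Khovanov and
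Seidel proved that the functors
\[
R_a=\Cone\Bigl(\bigoplus_s\Hom(e_a\langle s\rangle,-)\otimes
e_a\langle s\rangle\to\id\Bigr)
\]
define an action $w\mapsto R_w$ of $B_{m+1}$ on $\Perf\widehat H_m$,
and that
\begin{equation}\label{eq:KS}
\sum_s\dim\Hom^*\bigl(e_a\langle s\rangle,R_we_b\langle0\rangle\bigr)
=2\,\iota(c_a,wc_b);
\end{equation}
see~\cite[Proposition~4.9]{KS}.

Put $F_a=i_*j_1\kappa_a\colon\cP\to\Db(Y)$. The category $\cP$ is
Krull--Schmidt, and we fix an indecomposable object $P$ in it.

\begin{lemma}\label{lem:count}
For $w\in B_{m+1}$ and $1\le a,b\le m$, the object $F_a^R\,w\,F_b(P)$
has exactly $2\,\iota(c_a,wc_b)$ indecomposable summands.
\end{lemma}
\begin{proof}
Identify $\cA=\Perf(\cP\otimes H_m)$ with its image in $\Db(X)$. Let
$\CC^*$ act on $Y$ by scaling the fibers of $\omega_X$, and write
$\langle s\rangle$ for twisting by the $s$-th character. The outer
terms of~\eqref{eq:unit} have consecutive weights. So, with a suitable
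sign convention, the equivariant morphism complexes are given, as
$\cA$-bimodules, by
\[
\Hom_{\CC^*}(i_*E\langle s\rangle,i_*E'\langle s'\rangle)\simeq
\begin{cases}
\Hom(E,E')&s'=s,\\
\Hom(E',E)^*[-h]&s'=s+1,\\
0&\text{otherwise.}
\end{cases}
\]

Consider the full dg subcategory on these objects, and call $s$ the
\emph{level}. Discard the morphisms which lower the level, and divide
by the ideal of morphisms which raise it by at least $2$. Both
operations are quasi-equivalences. The resulting category is determined
by its levels, each a copy of $\cA$, and by the bimodules between
consecutive levels.

Let $\nu=S_\cP[-h]$, where $S_\cP$ is the Serre functor of $\cP$. On
$E=P'\bt e_a$ and $E'=P''\bt e_b$, the bimodule between consecutive
levels is
\[
\Hom(P',\nu P'')\otimes H_m(e_b,e_a)^*.
\]
Reparametrizing level $s$ by $\nu^{-s}\bt\id$ removes $\nu$ from this
formula. We obtain a fully faithful functor
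\[
\Perf(\cP\otimes\widehat H_m)\to\Db_{\CC^*}(Y),\qquad
P'\bt e_a\langle s\rangle\mapsto F_a(\nu^{-s}P')\langle s\rangle.
\]
Let $\Xi$ be its composite with the forgetful functor to $\Db(Y)$.

Ordinary morphism complexes are the direct sums of their weight spaces.
Hence, for $M\in\Perf\widehat H_m$,
\begin{equation}\label{eq:adjoint}
F_a^R\,\Xi(P\bt M)\cong
\bigoplus_s\nu^{-s}P\otimes\Hom^*(e_a\langle s\rangle,M).
\end{equation}
Under this identification, the counit
$F_aF_a^R\,\Xi(P\bt M)\to\Xi(P\bt M)$ is the image under $\Xi(P\bt-)$
of the evaluation map defining $R_a$. So
$\sigma_a\,\Xi(P\bt M)\cong\Xi(P\bt R_aM)$. Since $\sigma_a$ and $R_a$
are invertible, it follows that
\[
wF_b(P)\cong\Xi(P\bt R_we_b\langle0\rangle)
\]
for every $w$. All shifts of the objects $\nu^{-s}P$ are
indecomposable, so the lemma follows from~\eqref{eq:adjoint}
and~\eqref{eq:KS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
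Let $K\subset G$ be the kernel of the action on isomorphism classes of
objects of $\Db(Y)$. Suppose first that $w\in K\cap B_\infty$.
Conjugating by a power of $\tau$, we may assume that $w\in B_{m+1}$ for
all large $m$.

For $g,g'\in B_{m+1}$, the braids $g^{-1}wg'$ and $g^{-1}g'$ act in the
same way on objects. Every arc is the image of $c_1$ under some braid,
so Lemma~\ref{lem:count} gives
\[
\iota(c',wc)=\iota(c',c)\qquad\text{for all arcs }c,c'.
\]
Thus $wc$ can be isotoped off every arc disjoint from $c$. In
particular it has the same endpoints as $c$. Choose two arcs disjoint
from $c$ which together bound a disk containing $c$, with no other
marked point in its interior. Then $wc$ can be isotoped into this disk,
so it is isotopic to $c$. Hence $w$ commutes with every half twist. It
is therefore central in $B_{m+1}$ for all large $m$, which forces
$w=1$.

So the normal subgroups $K$ and $B_\infty$ meet trivially, and
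therefore commute. An element $w\tau^n$ conjugates $\sigma_a$ to
$\sigma_{a+n}$ for large $a$. If it lies in $K$, then $n=0$. Hence
$K=1$.

It remains to produce the algebra. A tower of projective bundles has a
full strong exceptional collection of line bundles. Indeed, if $(L_a)$
is such a collection on the base of a $\PP^n$-bundle, then the bundles
$L_a\otimes M^s\otimes\cO(s)$, for $0\le s\le n$, form one on the total
space when $M$ is sufficiently ample on the base. Let $A$ be the
endomorphism algebra of the sum of such a collection on $Y$. Its quiver
has no oriented cycles, $\Db(Y)\simeq\Db(A)$, and the autoequivalences
of Corollary~\ref{cor:action} correspond to invertible complexes of
bimodules.
\end{proof}

\section{Other ground fields}\label{sec:fields}

We now prove Theorem~\ref{thm:fields}. By work of Mukai~\cite{Muk} and
Orlov~\cite{Orl02}, central extensions of symplectic groups occur among
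the autoequivalences of abelian varieties. Deligne proved that the
preimage of $\Sp_4(\ZZ)$ in the universal cover of $\Sp_4(\mathbb R)$
is not residually finite~\cite{Del}. (Nowak has recently applied
Deligne's obstruction to quotients of mapping class groups~\cite{Now}.)
An abelian surface has no tilting object, so we pass to a quotient
stack which has one.

We begin over the algebraic closure of the prime field $k_0$ of $k$.
Let $E$ be an elliptic curve with an automorphism of order $3$ fixing
the origin, and let $\mu=\ZZ/3$ act diagonally on $S=E\times E$. There
are nine fixed points $p$. The group acts on each of their cotangent
spaces by the same non-trivial character $\chi$. Give $\cO_p$ the
trivial action.

\begin{lemma}\label{lem:tilting}
The equivariant category $\Db_\mu(S)$ is equivalent to $\Db(\Lambda)$
for a finite-dimensional algebra $\Lambda$ of finite global dimension.
\end{lemma}
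\begin{proof}
Let $b\colon\widetilde S\to S$ be the blow-up of the fixed points, with
exceptional curves $C_p$, and let
$f\colon\widetilde S\to R=\widetilde S/\mu$. The group fixes $C_p$
pointwise and acts on its normal bundle by $\chi^{-1}$. So $R$ is
smooth. Neither $H^1(S,\cO)$ nor $H^0(S,\omega^2)$ has invariants, so
$R$ is rational by Castelnuovo's criterion.

Put $\Phi=b_*f^*\colon\Db(R)\to\Db_\mu(S)$. Let $F\in\Db(R)$, and let
$L$ be a line bundle on $C_p$ on whose fibers $\mu$ acts by $\psi$.
Comparing characters along $C_p$ gives
\begin{equation}\label{eq:weights}
\Hom^*_\mu(f^*F,L)=0\ \text{ if }\psi\ne1,\qquad
\Hom^*_\mu(L,f^*F)=0\ \text{ if }\psi\ne\chi^{-1}.
\end{equation}
The cone of $b^*b_*f^*F\to f^*F$ is a sum of shifts of sheaves
$\cO_{C_p}(-1)$, with various characters. By the first formula
in~\eqref{eq:weights}, only the trivial character occurs. By the
second, the cone has no morphisms to any $f^*F'$. Hence $\Phi$ is fully
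faithful.

The objects $\cO_p$ are exceptional and mutually orthogonal. The
cohomology sheaves of $b^*\cO_p$ are line bundles on $C_p$ with
characters $1$ and $\chi$, so $\Hom^*_\mu(\cO_p,\Phi F)=0$.

These objects and the image of $\Phi$ generate. Indeed, $\Phi$ is
essentially surjective modulo objects supported at the fixed points, so
it suffices to generate $\cO_p\otimes\chi$ and $\cO_p\otimes\chi^2$.
The pullback of a degree $a$ line bundle on $f(C_p)$ is filtered by
\[
\cO_{C_p}(a),\qquad\cO_{C_p}(a+1)\otimes\chi,\qquad
\cO_{C_p}(a+2)\otimes\chi^2.
\]
Applying $b_*$ with $a=-3$ and $a=-2$ produces the two missing objects,
modulo $\cO_p$ and up to shift.

The rational surface $R$ has a tilting bundle
$T$~\cite[Theorem~1.1]{HP}. Twist it so that it is globally generated.
Then $R^1b_*f^*T=0$, so $T_0=\Phi T$ is a torsion-free sheaf. Thus
$\Ext^n_\mu(T_0,\cO_p)=0$ for $n\ne0,1$. Following~\cite{HP}, form the
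universal extension
\[
0\to\bigoplus_p\cO_p\otimes\Ext^1_\mu(T_0,\cO_p)^*\to T_1\to T_0\to0.
\]
The long exact sequences show that $T_1\oplus\bigoplus_p\cO_p$ has no
higher self-extensions. Let $\Lambda$ be its endomorphism algebra. Then
$\Db_\mu(S)\simeq\Perf\Lambda$. This category has a full exceptional
collection, since $\Db(R)$ does, and so it is saturated~\cite{BK}.
Hence the simple $\Lambda$-modules are perfect, and $\Lambda$ has
finite global dimension.
\end{proof}

An invertible Fourier--Mukai kernel on $S\times S$ which is equivariant
for the diagonal action of $\mu$ gives an autoequivalence of
$\Db_\mu(S)$. Let $\Gamma$ be the group of isomorphism classes of such
kernels generated by:
\begin{itemize}
\item the automorphisms $\GL_2(\ZZ)$ of $S$;
\item the tensor product $L$ with the pullback of $\cO_E(0)$ from the
first factor, where $0$ is the origin;
\item the Fourier transform $\mathcal F$ in the first factor.
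\end{itemize}
The line bundles involved are given by invariant divisors, so they are
equivariant. The group $\Gamma$ is finitely generated. Recall that the
\emph{finite residual} of a group is the intersection of its subgroups
of finite index.

\begin{lemma}\label{lem:deligne}
The finite residual of $\Gamma$ contains a non-zero shift.
\end{lemma}
\begin{proof}
Orlov constructs a homomorphism from the autoequivalence group of
$\Db(S)$ to the automorphism group of $S\times\widehat S$. Its kernel
is generated by shifts, translations and tensor products with degree
zero line bundles~\cite[Proposition~3.3]{Orl02}. Our generators map to
standard generators of $\Sp_4(\ZZ)$.

Let $N$ be the kernel of $\Gamma\to\Sp_4(\ZZ)$. The translation and
line bundle underlying an element of $N$ are $\mu$-invariant, so there
are finitely many possibilities for them. The amount of shift is
therefore a homomorphism $n\colon N\to\ZZ$ with finite kernel $N_0$.
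After forgetting equivariance, Mukai's relations~\cite{Muk} give
\[
\mathcal F^4\cong[-2]\cong(L\mathcal F)^6.
\]
So $n\ne0$, and $\Gamma/N_0$ is a central extension of $\Sp_4(\ZZ)$ by
$\ZZ$.

We claim that its class in $H^2(\Sp_4(\ZZ);\QQ)$ is non-zero. Otherwise
$n$ extends to a homomorphism $\Gamma\to\QQ$. The extension does not
depend on equivariant structures, since these differ by elements of
finite order. Mukai's relations give
$n(L)=-\frac13+\frac12=\frac16$. On the other hand, let $x,y\colon S\to E$
be the projections, and let $L_v$ be the pullback of $\cO_E(0)$ along
$v$. The four bundles in
\[
L_{x+y}\otimes L_{x-y}\cong L_x^2\otimes L_y^2
\]
all give conjugates of $L$. So $2n(L)=4n(L)$, a contradiction.

Now $H^2(\Sp_4(\ZZ);\QQ)\cong\QQ$, by Igusa's description of the moduli
space of abelian surfaces; see~\cite{Hai}. Deligne's extension also has
non-zero rational class, since otherwise it would virtually split and
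be residually finite. The two classes are thus proportional, and the
two groups are commensurable. So $\Gamma/N_0$ has non-trivial finite
residual, which must lie in $N/N_0$.

Residual finiteness passes to quotients by finite normal subgroups, so
the finite residual of $\Gamma$ maps onto that of $\Gamma/N_0$. It
therefore contains an element of $N$ with $n\ne0$. Some power of this
element is a non-zero shift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Homomorphisms carry finite residuals into finite residuals. So the
image of $\Gamma$ in $\DPic(\Lambda)$ has a non-zero shift in its
finite residual.

The algebra $\Lambda$, and finitely many bimodule complexes generating
this image, descend to an algebra $\Lambda_1$ and complexes over a
finite extension of $k_0$. The map $\DPic(\Lambda_1)\to\DPic(\Lambda)$
is injective. Indeed, if complexes $M$ and $M'$ become isomorphic over
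an extension of degree $d$, then $M^{\oplus d}\cong M'^{\oplus d}$, and
the Krull--Schmidt theorem applies. So $\DPic(\Lambda_1)$ also has a
finitely generated subgroup with a non-zero shift in its finite
residual.

This subgroup acts on the derived category of
$\Lambda_1\otimes_{k_0}k$, which is a finite-dimensional $k$-algebra.
It has finite global dimension because $k_0$ is perfect. The image of
the subgroup among the autoequivalences acts faithfully, and its finite
residual still contains a non-zero shift.
\end{proof}

\section{Further questions}\label{sec:questions}

The group $W$ of Section~\ref{sec:group} is a union of virtually
abelian groups. We do not know whether a \emph{finitely generated}
group which acts faithfully on $\Db(A)$, with $A$ of finite global
dimension, must be virtually solvable or contain a non-abelian free
group. Thompson's group $F$ is a natural test case.

Our proof of Theorem~\ref{thm:main} needs a scalar of infinite order to
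define $\rho$, so it does not apply over finite fields. The element
responsible for Theorem~\ref{thm:fields} is a shift, which becomes
invisible when gradings are forgotten. Does $G$ act faithfully over
$\FF_2$?

Finally, Theorem~\ref{thm:main} provides one algebra for all braid
groups, whereas the algebras of~\cite{LOT} grow with the genus. Is
there one algebra on whose derived category the mapping class groups of
all surfaces with boundary act faithfully?

\end{document}
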